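\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Fr}{\cF_{f,reg}}
\DeclareMathOperator{\Int}{int}
\setlist[enumerate,1]{label={(\alph*)}}
\numberwithin{equation}{section}

\newtheorem{tm}{Theorem}[section]
\newtheorem{lm}[tm]{Lemma}
\newtheorem{cy}[tm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[tm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[tm]{Remark}

\title{Walls and Floer cohomology on open manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Groman's theorem that Hamiltonian Floer cohomology is a functor on a final and cofinal class of exhaustion functions on a geometrically bounded symplectic manifold $M$. The main estimate is Stokes' theorem on $M\times M$, applied with a closed $2$-form that vanishes near the diagonal. One local notion, that of a wall, then takes the place of intermittent boundedness, loopwise dissipativity and robustness. Nothing is assumed about the time dependence of the Hamiltonians.
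\end{abstract}

\tableofcontents

\section{Introduction}
Floer theory on an open symplectic manifold needs one ingredient beyond the closed case: solutions of bounded energy must be kept from escaping to infinity. On manifolds with a convex end this is usually done by a maximum principle. Groman \cite{Groman} showed that geometric boundedness is enough, and that the resulting groups do not depend on the metric used to verify it. His theorem underlies the theory of symplectic cohomology with supports on open manifolds \cite{GV,AGV}. The purpose of this paper is to prove it by simpler means.

\subsection{The main result}
Let $(M,\omega)$ be a connected symplectic manifold and write $S^1=\R/\Z$. A smooth family $J=(J_t)_{t\in S^1}$ of compatible almost complex structures is \textbf{geometrically bounded} if the metrics $g_{J_t}=\omega(\cdot,J_t\cdot)$ are uniformly equivalent to a complete metric $g$ whose sectional curvature is bounded above and whose injectivity radius is bounded away from zero. After rescaling $g$, this means that for some $\Gamma>1$,
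\begin{equation}\label{eqBounded}
\mathrm{Sec}_g\leq 1,\qquad \mathrm{inj}_g\geq 1,\qquad \Gamma^{-1}g<g_{J_t}<\Gamma g .
\end{equation}
As in \cite{Groman}, we assume throughout that such a $J$ exists, and that on $\pi_2(M)$ either $c_1=0$ or $\omega$ is a nonnegative multiple of $c_1$. We fix a ground field $R$, and let $\K$ be the universal Novikov field over $R$ or the Novikov field of $\omega$.

An \textbf{exhaustion function} is one that is proper and bounded below. A \textbf{Floer datum} is a pair $F=(H,J)$ of a smooth exhaustion function $H$ on $S^1\times M$ and a smooth family $J$ of compatible almost complex structures. Floer data form a category $\cF$, with one morphism $(H_1,J_1)\to(H_2,J_2)$ if $H_1\leq H_2$ and none otherwise. The word \emph{regular} refers to the usual transversality conditions, recalled in \S\ref{secRegular}.

\begin{tm}[{\cite[Theorem 1.1]{Groman}}]\label{tmMain}
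There is a full subcategory $\Fr\subset\cF$ on which Floer cohomology $HF^*(H,J;\K)$ is a well defined functor to $\Z$-graded non-Archimedean semi-normed $\K$-modules. The continuation maps do not increase the semi-norm, and the following hold.
\begin{enumerate}
\item\label{itA} $\Fr$ is preserved by $(H,J)\mapsto(H\circ\psi,\psi^*J)$ for every symplectomorphism $\psi$.
\item\label{itB} $\Fr$ is final and cofinal in $\cF$.
\item\label{itC} $\Fr$ contains every regular pair $(H,J)$ for which $J$ satisfies \eqref{eqBounded} for some $g$ and $\Gamma$, and $|dH_t|_g<1/(2\Gamma)$ outside a compact set.
\item\label{itD} The continuation map $HF^*(H_1,J_1;\K)\to HF^*(H_2,J_2;\K)$ is an isomorphism when $H_2-H_1$ is bounded.
\end{enumerate}
The functor extends to a larger full subcategory with the same properties, for which \ref{itC} holds without the word ``regular''.
\end{tm}

In \cite{Groman} continuation maps are called norm preserving, in the sense that they preserve the action filtration; this is the property stated here. Part \ref{itC} is slightly stronger than the original, which also asks that $H$ be nearly autonomous at infinity. Our subcategory is defined differently from Groman's, and Remark~\ref{remCompare} relates the two definitions. We do not discuss the results of \cite{Groman} on reduced cohomology and products.

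\subsection{Relation to earlier work}
The proof in \cite[\S\S4--7]{Groman} uses two conditions. Intermittent boundedness of a metric on $\R\times S^1\times M$ controls single loops, and loopwise dissipativity controls long cylinders. The latter is required on a neighborhood of the datum, so that one can perturb. For Hamiltonians of small gradient it is verified by cutting a trajectory into pieces, confining each piece by monotonicity, filling in discs, and inducting on the energy. Versions of this framework appear in \cite{GM}, \cite[\S4]{GPS} and \cite[Appendix C]{AGV}. A lower bound for the energy needed to cross a separating region, linear in its width, is proved in \cite{GV}; it refines lemmas of Usher \cite{Usher} and Hein \cite{Hein}.

We keep several ideas from \cite{Groman}: confinement by a sequence of shells, Hamiltonians that are steep only between the shells, and above all the zig-zag homotopy, which uses alternate shells for the two ends. Lemma~\ref{lmLoop} is the monotonicity argument of Gromov and Sikorav \cite{Gromov,Sikorav}, which Groman also applies to graphs of Floer solutions. The simplifications are the following.
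\begin{enumerate}
\item One application of Stokes' theorem (Lemma~\ref{lmStokes}) replaces the cutting, filling and induction. The primitive it uses comes from the relative Poincar\'e lemma for the diagonal. We do not know of an earlier use of it for this purpose.
\item Walls are local and are defined by the equation alone. No metric on $\R\times S^1\times M$ has to be constructed or interpolated.
\item A connectedness argument (Lemma~\ref{lmTrans}) shows that homotopies can be made regular without being changed on the walls. So confinement need not be an open condition.
\end{enumerate}
From Floer theory we use only the standard results stated in \S\ref{secRegular} and \S\ref{secFloer}. No lemma of \cite{Groman} is used.

\subsection{Organization of the paper}
Section \ref{secOverview} fixes conventions and explains the main estimate. Walls are defined in \S\ref{secWalls} and constructed in \S\ref{secSlow}. Theorem~\ref{tmMain} is deduced in \S\ref{secProof}.

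\section{Overview}\label{secOverview}
Our sign convention is $dH_t=\omega(X_{H_t},\cdot)$. Floer's equation is
\begin{equation}\label{eqFloer}
\partial_su+J_t(\partial_tu-X_{H_t})=0,
\end{equation}
and the energy of $u$ is $E(u)=\int|\partial_su|_J^2\,ds\,dt$. A solution satisfies
\begin{equation}\label{eqDensity}
|\partial_su|_J^2=\omega(\partial_su,\partial_tu)+dH_t(\partial_su).
\end{equation}
Write $u_s=u(s,\cdot)$ and $h(s)=\int_{S^1}H_t(u(s,t))\,dt$. On $[s_0,s_1]\times S^1$, integration of \eqref{eqDensity} gives
\begin{equation}\label{eqEnergy}
h(s_1)-h(s_0)=E(u)-\int u^*\omega .
\end{equation}

Since $H$ is proper, a trajectory whose loops travel far must change $h$ by a large amount. The task is therefore to bound symplectic area by energy. Suppose $dH$ is small. If all the loops $u_s$ are short, they have canonical small cappings, and the area is a boundary term. If all of them are long, $\partial_su$ dominates $X_H$, and the area is at most a multiple of the energy. The difficulty is that a trajectory may pass between these two regimes any number of times.

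We treat both at once by mapping the cylinder to $M\times M$, by
\[
(s,t)\mapsto\bigl(u(s,\tau),u(s,t)\bigr).
\]
This map pulls $\pi_2^*\omega-\pi_1^*\omega$ back to $u^*\omega$. That form is cohomologous to one which vanishes near the diagonal, and short loops contribute nothing to the integral of the latter.

\section{Walls}\label{secWalls}
For a closed interval $I\subset\R$, possibly unbounded or a single point, let $I^+$ be its closed $1$-neighborhood.

\begin{df}\label{dfWall}
Let $A\subset B$ be compact subsets of $M$ and put $W=B\setminus\Int A$. The pair $(A,B)$ is a \textbf{wall of height $E$} for a Floer datum if the following holds for every closed interval $I$. Let $u:I^+\times S^1\to M$ be a smooth map which solves \eqref{eqFloer} on $u^{-1}(W)$ and has energy at most $E$ on that set. If $u(I\times S^1)$ meets $A$, then it is contained in $B$.
\end{df}

Nothing is asked of $u$ outside $u^{-1}(W)$. Thus the condition depends only on the restriction of $(X_H,J)$ to $S^1\times W$.

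\begin{df}
A \textbf{fence} for a Floer datum is a sequence of walls $(A_n,B_n)$ of height $n$ such that $B_n\subset\Int A_{n+1}$ and $\bigcup A_n=M$. We use the same letter $\cW$ for a fence and for the closed set $\bigcup_n(B_n\setminus\Int A_n)$. The category $\Fr$ consists of the regular Floer data that have a fence.
\end{df}

A subsequence of a fence is a fence. We call passing to a subsequence \textbf{thinning}.

\begin{lm}\label{lmThin}
Finitely many fences, for possibly different data, can be thinned so as to be pairwise disjoint.
\end{lm}
\begin{proof}
Pick walls from the fences in cyclic order, each time so far out that $\Int A$ contains all the sets $B$ picked before.
\end{proof}

\section{Hamiltonians with small Lipschitz constant}\label{secSlow}
Fix $g$ and $\Gamma$ for which \eqref{eqBounded} holds for some $J$, and put $\epsilon=1/(2\Gamma)$. Then $|\omega(v,w)|\leq\Gamma|v||w|$ on all of $M$. In this section norms, lengths and open balls $B_r(p)$ refer to $g$, and $C,c$ denote positive constants that depend only on $\Gamma$.

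A datum $(H,J)$ is \textbf{slow} on a set $W\subset M$ if
\[
\Gamma^{-1}g<g_{J_t}<\Gamma g,\qquad |dH_t|<\epsilon\qquad\text{on }S^1\times W.
\]
On such a set $|J_tv|\leq\Gamma|v|$ and $|X_{H_t}|\leq\Gamma\epsilon$, so Floer's equation gives
\begin{equation}\label{eqDt}
|\partial_tu|\leq\Gamma(|\partial_su|+\epsilon).
\end{equation}
Write $\overline H=\int_{S^1}H_t\,dt$. This is an exhaustion function on $M$.

\begin{tm}\label{tmWall}
Let $f$ be a continuous exhaustion function on $M$, let $A$ be compact and let $E>0$. There is a compact $B\supset A$ such that $(A,B)$ is a wall of height $E$ for every datum $(H,J)$ which is slow on $W=B\setminus\Int A$ and for which $\overline H-f$ has oscillation at most $1$ on $W$.
\end{tm}

The proof follows three lemmas.

\subsection{A primitive near the diagonal}
\begin{lm}\label{lmDiag}
\begin{enumerate}
\item\label{itIso} On each ball $B_{1/2}(p)$ the form $\omega$ has a primitive $\lambda_p$ such that $|\int_\gamma\lambda_p|\leq\Gamma\ell(\gamma)^2$ for every loop $\gamma$ in the ball. Here $\ell$ denotes length.
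\item\label{itOmega} There are forms $\theta$ and $\Omega$ on $M\times M$, of pointwise norm at most $C$, such that
\[
\pi_2^*\omega-\pi_1^*\omega=\Omega+d\theta,\qquad \Omega=0\ \text{ where } d(x,y)\leq\tfrac12 .
\]
\end{enumerate}
\end{lm}
\begin{proof}
On $\{d(x,y)<1\}$ the maps $m_\tau(x,y)=\exp_x(\tau\exp_x^{-1}y)$ form a smooth homotopy from $\pi_1$ to $\pi_2$. Hence the $1$-form
\[
\lambda(v)=\int_0^1\omega(\partial_\tau m_\tau,dm_\tau(v))\,d\tau
\]
satisfies $d\lambda=\pi_2^*\omega-\pi_1^*\omega$. For $v=(v_1,v_2)$, the field $\tau\mapsto dm_\tau(v)$ is the Jacobi field with end values $v_1$ and $v_2$. It is a sum of two Jacobi fields, each vanishing at one end. Since $\mathrm{Sec}_g\leq1$ and the geodesic is shorter than $\pi/2$, Rauch's comparison theorem shows that the norm of each is largest at its other end. Therefore
\[
|\lambda(v)|\leq\Gamma\,d(x,y)\,(|v_1|+|v_2|).
\]

Let $\lambda_p$ be the restriction of $\lambda$ to $\{p\}\times B_1(p)$. If $\gamma$ is a loop in $B_{1/2}(p)$ and $q=\gamma(0)$, then $\lambda_p$ and $\lambda_q$ are both primitives of $\omega$ on this ball. So they have the same integral over $\gamma$. Along $\gamma$ we have $|\lambda_q|\leq\Gamma\ell(\gamma)$, which proves \ref{itIso}.

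For \ref{itOmega}, let $\chi$ be a fixed smooth function of $d(x,y)$ that equals $1$ for $d\leq\frac12$ and $0$ for $d\geq\frac34$. Take
\[
\theta=\chi\lambda,\qquad \Omega=(1-\chi)(\pi_2^*\omega-\pi_1^*\omega)-d\chi\wedge\lambda.\qedhere
\]
\end{proof}

\subsection{The main estimate}
\begin{lm}\label{lmStokes}
Let $(H,J)$ be slow on $W$, and let $u:[s_0,s_1]\times S^1\to W$ solve \eqref{eqFloer} with energy at most $E$. Then $|h(s_1)-h(s_0)|\leq C(1+E)$.
\end{lm}
\begin{proof}
Let $e(s)=\|\partial_su(s,\cdot)\|_{L^2(S^1)}$, so that $\int e^2\,ds\leq\Gamma E$. Call $s$ \emph{quiet} if $e(s)\leq\epsilon$. By \eqref{eqDt}, at a quiet time the loop $u_s$ has length at most $1$, hence diameter at most $\frac12$. At all other times
\begin{equation}\label{eqLoud}
\|\partial_tu(s,\cdot)\|_{L^2}\leq2\Gamma e(s),\qquad |h'(s)|\leq\epsilon\,e(s)\leq e(s)^2 .
\end{equation}
The second inequality proves the lemma if no time is quiet. Otherwise it lets us shrink the interval, at a cost of at most $\Gamma E$, so that $s_0$ and $s_1$ are quiet.

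For $\tau\in S^1$ put $v_\tau(s,t)=(u(s,\tau),u(s,t))$. The first component does not depend on $t$, so $v_\tau^*\pi_1^*\omega=0$. By Lemma~\ref{lmDiag}\ref{itOmega} and Stokes' theorem,
\[
\int u^*\omega=\int v_\tau^*\Omega+\int_{\{s_1\}\times S^1}v_\tau^*\theta-\int_{\{s_0\}\times S^1}v_\tau^*\theta .
\]
The boundary terms are bounded by $C$, because both boundary loops have length at most $1$. The form $v_\tau^*\Omega$ vanishes at quiet times. At any other time, Cauchy--Schwarz and \eqref{eqLoud} bound its integral over $t$, averaged over $\tau$, by
\[
C\iint\bigl(|\partial_su(s,\tau)|+|\partial_su(s,t)|\bigr)\,|\partial_tu(s,t)|\,dt\,d\tau\leq 4\Gamma C\,e(s)^2 .
\]
Averaging the identity over $\tau$ thus gives $|\int u^*\omega|\leq C(1+E)$. Now apply \eqref{eqEnergy}.
\end{proof}

\subsection{Diameter control of a single loop}
\begin{lm}\label{lmLoop}
For each $E$ there is a $D=D(\Gamma,E)$ with the following property. Let $(H,J)$ be slow on a closed set $W$. Let $u:[s_0-1,s_0+1]\times S^1\to M$ be smooth, and suppose that on $u^{-1}(W)$ it solves \eqref{eqFloer} with energy at most $E$. If the loop $u_{s_0}$ passes through a point $p$ with $B_{D+1}(p)\subset W$, then it is contained in $B_D(p)$.
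\end{lm}
\begin{proof}
Let $\mu$ be the measure $(1+|du|^2)\,ds\,dt$. By \eqref{eqDt} and \eqref{eqDensity},
\begin{equation}\label{eqMu}
\mu(u^{-1}(W))\leq C(1+E),\qquad 1+|du|^2\leq C\bigl(1+\omega(\partial_su,\partial_tu)\bigr)\ \text{ on }u^{-1}(W).
\end{equation}
We claim that $\mu(u^{-1}(B_{1/2}(q)))\geq c$ if $q=u(z_0)$ with $z_0\in\{s_0\}\times S^1$ and $B_{1/2}(q)\subset W$.

Let $\rho(z)^2=|z-z_0|^2+d(q,u(z))^2$. For $0<r<\frac12$ let $\Delta_r=\{\rho\leq r\}$ and $m(r)=\mu(\Delta_r)>0$. The set $\Delta_r$ is compact, lies in a Euclidean disc around $z_0$, and is mapped into $B_{1/2}(q)$. Almost every $r$ is a regular value of $\rho$. For such $r$ put $l(r)=\int_{\partial\Delta_r}(1+|du|^2)^{1/2}$. Since $|\nabla\rho|\leq(1+|du|^2)^{1/2}$, the coarea formula gives $m'(r)\geq l(r)$. Now use \eqref{eqMu}, the planar isoperimetric inequality, and Lemma~\ref{lmDiag}\ref{itIso} on each component of $\partial\Delta_r$:
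\[
m(r)\leq C\Bigl(\mathrm{Area}(\Delta_r)+\int_{\partial\Delta_r}u^*\lambda_q\Bigr)\leq C\,l(r)^2\leq C\,m'(r)^2 .
\]
Thus the monotone function $\sqrt m$ has derivative at least $c$ almost everywhere, and the claim follows.

If the loop leaves $B_D(p)$, it contains points at distances $0,1,\dots,\lfloor D\rfloor$ from $p$. The balls of radius $\frac12$ around them are disjoint and lie in $W$. So $cD\leq C(1+E)$, which fails for $D$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tmWall}]
Let $L=C(1+E)$ be the bound in Lemma~\ref{lmStokes}, and let $D$ be as in Lemma~\ref{lmLoop}. Choose $a$ larger than all values of $f$ on the closed $(D+1)$-neighborhood of $A$, and put $b=a+D+L+2$. Let $B$ be the closed $(D+1)$-neighborhood of $\{f\leq b\}$, and let $S=\{a\leq f\leq b\}$. For $p\in S$ we have $B_{D+1}(p)\subset B\setminus A$.

Let $u$ be as in Definition~\ref{dfWall}, and suppose $u(I\times S^1)$ meets both $A$ and $M\setminus B$. By Lemma~\ref{lmLoop}, a loop $u_s$ with $s\in I$ that passes through $p\in S$ lies in $B_D(p)$. Hence a loop that meets $A$ misses $S$ and lies in $\{f<a\}$. Likewise a loop that meets $M\setminus B$ lies in $\{f>b\}$. So there is an interval $[s_0,s_1]\subset I$ on which $u(s,0)$ stays in $S$ and runs from one of the levels $f=a$, $f=b$ to the other.

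On this interval $u_s\subset B_D(u(s,0))\subset W$, and so $|h(s)-\overline H(u(s,0))|\leq\epsilon D\leq D/2$. It follows that $|h(s_1)-h(s_0)|\geq b-a-1-D>L$. This contradicts Lemma~\ref{lmStokes}.
\end{proof}

\begin{cy}\label{cySlow}
A Floer datum that is slow outside a compact set has a fence.
\end{cy}
\begin{proof}
Apply Theorem~\ref{tmWall} repeatedly with $f=\overline H$.
\end{proof}

\begin{rem}\label{remCompare}
This remark is not used below. A datum has a fence as soon as, for every compact $A$ and every $E$, there is a compact $B\supset A$ such that
\begin{enumerate}[label=(\roman*)]
\item the condition of Definition~\ref{dfWall} holds when $I$ is a point;
\item no solution on a finite cylinder with energy at most $E$ has one boundary loop in $A$ and the other in $M\setminus B$.
\end{enumerate}
Indeed, choose compact sets $A=A_0,\dots,A_5$ so that $\Int A_{k+1}$ contains such a set for $A_k$. Suppose $u$ violates the wall condition for $(A_0,A_5)$. By (i), on some interval $u(s,0)$ crosses $A_4\setminus\Int A_1$. The corresponding loops lie in $A_5\setminus A_0$, one end loop lies in $A_2$, and the other misses $A_3$. This contradicts (ii). Condition (ii) is loopwise dissipativity, and (i) is the local estimate that the monotonicity argument of \cite[\S\S4--5]{Groman} draws from intermittent boundedness.
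\end{rem}

\section{Proof of Theorem \ref{tmMain}}\label{secProof}
\subsection{Regular data and bidirectedness}\label{secRegular}
By a \emph{sphere} we mean a nonconstant holomorphic sphere. Our hypothesis on $c_1$ implies that all spheres have Chern number at least $0$. A \emph{trajectory} is a solution on $\R\times S^1$ that is asymptotic to $1$-periodic orbits. Following \cite{HS} and \cite[\S3]{Seidel}, a datum $(H,J)$ is \textbf{regular} if
\begin{itemize}
\item the simple $J_t$-spheres, $t\in S^1$, are cut out transversally as a family;
\item each $1$-periodic orbit $x$ is nondegenerate, and $x(t)$ never lies on a $J_t$-sphere of Chern number at most $1$;
\item the linearized operator is onto at each trajectory $u$, and if the index is at most $2$ then $u(s,t)$ never lies on a $J_t$-sphere of Chern number $0$.
\end{itemize}
We use the genericity theorem of \cite{HS,FHS}: \emph{if $J$ is independent of $t$, every neighborhood of $(H,J)$ in the strong Whitney $C^1\times C^0$ topology contains a regular datum.} It is stated there for closed manifolds. Its proof is a Sard--Smale argument that needs only compactly supported variations, and it applies on $M$ to a Banach space of rapidly convergent sums of such variations. Note that being slow on a given closed set is an open condition in this topology.

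\begin{lm}\label{lmCofinal}
For each continuous exhaustion function $H$ on $S^1\times M$ there are $(H_\pm,J_\pm)\in\Fr$ with $H_-\leq H\leq H_+$.
\end{lm}
\begin{proof}
Fix a time independent $J$ satisfying \eqref{eqBounded}. The function
\[
x\mapsto\inf_{t,y}\bigl(H_t(y)+\tfrac\epsilon2\,d(x,y)\bigr)
\]
is an $\frac\epsilon2$-Lipschitz exhaustion function below $H$. A Lipschitz function can be uniformly approximated by smooth functions with almost the same Lipschitz constant \cite{GW}. So there is a smooth exhaustion function $f\leq H-1$ on $M$ with $|df|<\epsilon$. Let $(H_-,J_-)$ be a regular perturbation of $(f,J)$ that is slow on $M$ and has $|H_--f|\leq1$. It has a fence by Corollary~\ref{cySlow}.

Next, apply Theorem~\ref{tmWall} repeatedly to $f$, with $E=n$, to obtain pairs $(A_n,B_n)$ with $B_n\subset\Int A_{n+1}$ and $\bigcup A_n=M$. The sets $W_n=B_n\setminus\Int A_n$ are compact, disjoint and locally finite. Hence there is a smooth $\phi\geq0$ that is constant near each $W_n$ and satisfies $f+\phi\geq H+1$. Let $(H_+,J_+)$ be a regular perturbation of $(f+\phi,J)$ that is slow on $\bigcup W_n$ and has $|H_+-f-\phi|\leq\frac12$. By Theorem~\ref{tmWall} the pairs $(A_n,B_n)$ form a fence for it.
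\end{proof}

\subsection{Homotopies}
Let $F_\pm=(H_\pm,J_\pm)\in\Fr$. A \textbf{homotopy} from $F_-$ to $F_+$ is a smooth family $(H_s,J_s)_{s\in\R}$ which equals $F_\pm$ for $\pm s\gg0$ and for which $\partial_sH_s$ is bounded below. Its \textbf{defect} is
\[
\kappa=\int_\R\ \sup_{S^1\times M}\max(0,-\partial_sH_s)\,ds<\infty .
\]
Its solutions are those of \eqref{eqFloer} with $(H,J)$ replaced by $(H_s,J_s)$.

We shall take convex combinations of Floer data, with coefficients that may depend on the point. For almost complex structures, this means combining the metrics $g_J$ and applying the pointwise retraction from metrics to compatible structures, which sends $g_J$ to $J$ \cite[Proposition 2.5.6]{MSintro}.

\begin{df}
A \textbf{scaffold} $\cS$ is a finite list of triples $(I_j,G_j,\cW_j)$. The $I_j\subsetneq\R$ are closed intervals that cover $\R$, the $G_j$ are objects of $\Fr$, and the $\cW_j$ are pairwise disjoint fences for the respective $G_j$. A homotopy \textbf{follows} $\cS$ if, for each $j$ and each $s\in I_j^+$, the pair $(X_{H_s},J_s)$ agrees with that of $G_j$ on $S^1\times\cW_j$. It is \textbf{admissible} if it follows some scaffold.
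\end{df}

The constant homotopy at $F\in\Fr$ is admissible: use the intervals $(-\infty,0]$ and $[0,\infty)$ with two disjoint subsequences of a fence. A homotopy that follows $\cS$ still does so after the fences are thinned.

\begin{lm}\label{lmConfine}
Let $K\subset M$ be compact and $E>0$. The solutions of energy at most $E$ that meet $K$, for all homotopies following $\cS$, lie in one compact set. This set depends on the fences of $\cS$, but not on its intervals.
\end{lm}
\begin{proof}
Put $K_0=K$. Given $K_i$, choose in each fence a wall $(A,B)$ of height at least $E$ with $K_i\subset A$, and let $K_{i+1}$ be the union of these sets $B$. If $u(I_j\times S^1)$ meets $K_i$, it lies in $K_{i+1}$. If there are $N$ intervals, any two are joined by a chain of at most $N$ in which consecutive ones intersect. Hence $u$ lies in $K_N$.
\end{proof}

\begin{lm}[Zig-zag]\label{lmZigzag}
If $H_-\leq H_++c$ with $c\geq0$, there is an admissible homotopy from $F_-$ to $F_+$ of defect at most $2c$.
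\end{lm}
\begin{proof}
Take disjoint fences $\cW_\pm$ for $F_\pm$. Let $\chi:M\to[0,1]$ be smooth, equal to $0$ near $\cW_-$ and to $1$ near $\cW_+$. Let $\beta:\R\to[0,1]$ be smooth and nondecreasing, with $\beta(s)=0$ for $s\leq0$ and $\beta(s)=1$ for $s\geq1$. Put
\[
\sigma(s,x)=(1-\chi(x))\beta(s-1)+\chi(x)\beta(s+2),\qquad F_s=(1-\sigma)F_-+\sigma F_+ .
\]
This equals $F_-$ near $\cW_-$ for $s\leq1$, and $F_+$ near $\cW_+$ for $s\geq-1$. So it follows a scaffold with intervals $(-\infty,0]$ and $[0,\infty)$. Finally, $-\partial_sH_s\leq c\,(\beta'(s-1)+\beta'(s+2))$.
\end{proof}

\subsection{Transversality and control of bubbling}
Consider a family of homotopies $F^\tau$ from $F_-$ to $F_+$, where $\tau$ ranges over a point or an interval $P$. Let $\Sigma$ be the set of $(\tau,s,t,x)$ for which $x$ lies on a $J^\tau_{s,t}$-sphere of Chern number $0$. The family is \textbf{regular} if its members over $\partial P$ are regular and
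\begin{enumerate}[label=(\roman*)]
\item\label{itR1} $\Sigma$ is covered by countably many smooth images of manifolds of dimension at most $\dim(P\times\R\times S^1\times M)-4$;
\item\label{itR2} the parametrized moduli spaces of solutions are cut out transversally;
\item\label{itR3} the graphs of solutions in moduli spaces of dimension at most $1$ miss $\Sigma$.
\end{enumerate}
The constant homotopy at a regular datum is regular.

\begin{lm}\label{lmTrans}
Let $P$ be a point or $[0,1]$. A family that follows a scaffold $\cS$ and is regular over $\partial P$ can be perturbed, relative to $\partial P$, to a regular family that follows $\cS$. The increase in the defect can be made arbitrarily small.
\end{lm}
\begin{proof}
Choose $T$ so that the homotopies equal $F_\pm$ for $\pm s\geq T$, and so that no $I_j^+$ contains $(-T,T)$. We perturb only over $P\setminus\partial P$, and only in the open set
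\[
U=\bigl((-T,T)\times S^1\times M\bigr)\setminus\bigcup_j\bigl(I_j^+\times S^1\times\cW_j\bigr).
\]
Such perturbations still follow $\cS$. \emph{The graph of every continuous map $\R\times S^1\to M$ meets $U$.} Otherwise its part over $(-T,T)\times S^1$, being connected, would lie in just one of the disjoint closed sets $I_j^+\times S^1\times\cW_j$, contrary to the choice of $T$.

First perturb $J$. A simple sphere that enters the region of perturbation has an injective point there. So for generic $J$ these spheres are cut out transversally as a family over $(\tau,s,t)$ \cite[\S3.2]{MS}, and those of Chern number $0$ sweep out a set of codimension $4$. Any other sphere lies over $\partial P$, or is a sphere of $F_\pm$, or is contained in one fence $\cW_j$ and is a sphere of $G_j$. All these data are regular, so \ref{itR1} holds.

Next add to $H$ a function $k$, taken from a separable Banach space of smooth functions that vanish outside the region of perturbation and have bounded $\partial_sk$. We choose the space to contain a dense set of the functions compactly supported in that region. Let $u$ be a solution over $\tau\notin\partial P$, with linearized operator $D_u:W^{1,p}\to L^p$, $p>2$, and let $z\in\R\times S^1$. We claim that
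\[
(\xi,k)\mapsto\bigl(D_u\xi-JX_k(u),\ \xi(z)\bigr)
\]
is onto. Its image is closed, since $D_u$ is Fredholm. Suppose $(\eta,w)$ annihilates the image. Then $D_u^*\eta=0$ away from $z$. Varying $k$ shows that $\eta$ vanishes on the nonempty open set over which the graph of $u$ lies in $U$. By unique continuation $\eta=0$, and then $w=0$.

By the Sard--Smale theorem, \ref{itR2} holds for generic $k$, and the maps $(\tau,u,z)\mapsto(\tau,z,u(z))$ are transverse to the maps covering $\Sigma$. For a moduli space of dimension at most $1$, the domain of this map has dimension at most $3$. This gives \ref{itR3}. The defect grows by at most $2T\sup|\partial_sk|$.
\end{proof}

\subsection{Floer's theorem}\label{secFloer}
We use the same complex as \cite[\S7.3]{Groman}. In each component of the free loop space fix a trivialized base loop, and pass to the smallest covering on which the periods of $\omega$ and $c_1$ vanish. The generators are the lifts $x$ of $1$-periodic orbits. They are graded by the Conley--Zehnder index and have action $\cA_H(x)=-\int\omega-\int H_t(x(t))\,dt$, where $\omega$ is integrated along a path from the base loop. Cochains are $R$-linear series of generators with only finitely many terms above each action level. The norm of a cochain is the largest value of $e^{\cA_H}$ on its terms. Completed extension of scalars to $\K$, followed by the sum over components, gives $CF^*(F;\K)$. The operators below are bounded and commute with deck transformations, so they pass to $CF^*(F;\K)$ with the same bounds. Cohomology carries the quotient semi-norm.

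By \eqref{eqDensity}, a solution from $x$ to $y$ for a homotopy of defect $\kappa$ satisfies
\begin{equation}\label{eqAction}
0\leq E(u)\leq\cA_{H_-}(x)-\cA_{H_+}(y)+\kappa .
\end{equation}

We use the compactness and gluing theorems of Floer theory \cite{Floer,HS,Salamon}, \cite[\S3]{Seidel}, with the orientations of \cite{FH}, in the following form. \emph{Consider a regular datum, homotopy, or one-parameter family of homotopies. Suppose that for each $x$ and $E$ the solutions starting at $x$ with energy at most $E$ lie in a compact set. Then only finitely many of them belong to zero-dimensional moduli spaces. The one-dimensional moduli spaces are compactified by the once-broken solutions and the solutions over $\partial P$, and the signed count of boundary points is zero.} For a datum, moduli spaces are taken modulo translation. The parameter may also be a gluing length tending to infinity. In the cited proofs, closedness of $M$ serves only to provide the compact set. Bubbling is excluded by the regularity conditions, as all spheres have nonnegative Chern number.

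For a regular family that follows a scaffold and has bounded defect, the compact set is provided by Lemma~\ref{lmConfine}. By \eqref{eqAction}, the count of rigid solutions from $x$ then has finitely many terms above each action level, and defines an operator of norm at most $e^{\sup\kappa}$. Thus each $F\in\Fr$ has a differential with $d^2=0$. Each regular admissible homotopy gives a chain map. Each regular path of homotopies that follows one scaffold and has bounded defect gives a chain homotopy.

\begin{tm}\label{tmFunctor}
Let $F_\pm\in\Fr$ with $H_-\leq H_++c$ for some $c\geq0$. All regular admissible homotopies from $F_-$ to $F_+$ induce the same map
\[
HF^*(F_-;\K)\to HF^*(F_+;\K).
\]
It has norm at most $e^{2c}$, and it is the identity if $F_-=F_+$. These maps are compatible with composition.
\end{tm}
\begin{proof}
\emph{Independence.} Let $F'$ and $F''$ be regular homotopies following $\cS'$ and $\cS''$. Thin the fences so that all of them are disjoint. Then the combined list $\cS'\cup\cS''$ is a scaffold. Choose $\chi:M\to[0,1]$ equal to $0$ near the fences of $\cS'$ and to $1$ near those of $\cS''$. The homotopy $(1-\chi)F'+\chi F''$ follows $\cS'\cup\cS''$, and by Lemma~\ref{lmTrans} so does a regular perturbation $F^*$ of it. The segment from $F'$ to $F^*$ follows $\cS'$, and the segment from $F^*$ to $F''$ follows $\cS''$. Both have bounded defect. After perturbation by Lemma~\ref{lmTrans}, they give chain homotopies between the three chain maps.

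\emph{Norm and identity.} By Lemmas \ref{lmZigzag} and \ref{lmTrans} there are regular admissible homotopies of defect at most $2c+\delta$, for every $\delta>0$. They all induce the same map, so its norm is at most $e^{2c}$. For the constant homotopy the only rigid solutions are the stationary ones, and it induces the identity.

\emph{Composition.} Let $F'$ go from $F_0$ to $F_1$ and $F''$ from $F_1$ to $F_2$. Take both to be regular and admissible, with scaffolds whose intervals are $I'_j$ and $I''_k$ and whose fences are all disjoint. For $r\geq r_0\gg0$ define
\[
F^r_s=F'_{s+r}\quad(s\leq1),\qquad F^r_s=F''_{s-r}\quad(s\geq-1).
\]
Both formulas give $F_1$ on $[-1,1]$. The homotopy $F^r$ follows the scaffold with the same fences and with intervals
\[
(I'_j-r)\cap(-\infty,0],\qquad (I''_k+r)\cap[0,\infty),
\]
where empty intervals are discarded. Its defect is independent of $r$, and Lemma~\ref{lmConfine} confines its solutions uniformly in $r$.

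The family $(F^r)_{r\geq r_0}$ inherits \ref{itR1} from $F'$ and $F''$. The graph of each of its solutions meets the translate by $-r$ of the set $U$ belonging to $F'$. So the argument of Lemma~\ref{lmTrans} shows that, after a generic perturbation of the Hamiltonian of $F'$ in $U$, the homotopies $F'$ and $F^{r_0}$ and the whole family are regular. By independence, this perturbation does not change the map induced by $F'$. The family gives a chain homotopy between the map of the admissible homotopy $F^{r_0}$ and the composite of the maps of $F'$ and $F''$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tmMain}]
Theorem~\ref{tmFunctor} with $c=0$ gives the functor and the bound on semi-norms. Symplectomorphisms preserve Floer's equation, energy and regularity, so they carry fences to fences. This proves \ref{itA}. Part \ref{itB} is Lemma~\ref{lmCofinal}, which also applies to the maximum or minimum of two Hamiltonians. Part \ref{itC} is Corollary~\ref{cySlow}. If $H_2-H_1$ is bounded, Theorem~\ref{tmFunctor} gives maps in both directions, and both composites are the identity. This proves \ref{itD}.

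For the last assertion we pass to uniform limits, as in \cite[\S8.2]{Groman}. Consider all $(H,J)\in\cF$ for which there are $F_i=(H_i,J_i)\in\Fr$ with $H_i\to H$ uniformly. By Theorem~\ref{tmFunctor}, the groups $HF^*(F';\K)$ with $F'\in\Fr$ and $H'-H$ bounded are canonically identified. Define $HF^*(H,J;\K)$ to be this common group. Under the identifications,
\[
\|\cdot\|_{F''}\leq e^{2\sup|H'-H''|}\,\|\cdot\|_{F'} .
\]
So $\lim_i\|\cdot\|_{F_i}$ exists, is independent of the sequence, and is a non-Archimedean semi-norm. On $\Fr$ it is the original one. If $H\leq\widetilde H$, then approximating sequences satisfy $H_i\leq\widetilde H_i+c_i$ with $c_i\to0$, so the continuation map does not increase the semi-norm. Functoriality and parts \ref{itA}, \ref{itB} and \ref{itD} are inherited. Finally, let $(H,J)$ be as in \ref{itC} but not regular, and replace $J$ by the constant family $J_{t=0}$. The resulting datum has arbitrarily small regular perturbations that are slow outside a compact set. These belong to $\Fr$ by Corollary~\ref{cySlow}, so $(H,J)$ lies in the larger subcategory.
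\end{proof}

\end{document}
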